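\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cNB}{\mathbf{NB}}
\newcommand{\NB}{\mathrm{NB}}
\newcommand{\NH}{\mathrm{NH}}
\newcommand{\UAi}{{}_{\Z}\mathrm{U}_t^{\imath}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title[Nil-Brauer categorification by interpolation]
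{A short proof that nil-Brauer categorifies the split
$\mathrm{i}$quantum group of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brundan, Wang and Webster identified the Grothendieck ring of the
nil-Brauer category with an integral form of the split iquantum group of
rank one, matching the indecomposable projective modules with the
icanonical basis. We prove their theorem by interpolation. The class of
the $n$th indecomposable projective is a polynomial of degree $n$ in the
generator, and a family of explicit modules determines its roots. The
argument uses no explicit idempotents, no bilinear form, and only the
spanning half of the basis theorem.
\end{abstract}

\maketitle

\section{Introduction}

The iquantum groups of Letzter \cite{Let} carry icanonical bases,
constructed by Bao and Wang \cite{BW}. The split iquantum group of rank
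one is the polynomial algebra $\Q(q)[b]$. For each $t\in\{0,1\}$, it has a
$\Z[q,q^{-1}]$-form $\UAi$ whose icanonical basis consists of the
\emph{idivided powers} $b^{(n)}$ $(n\geq 0)$, computed by Berman and Wang
\cite{BeW}. Brundan, Wang and Webster introduced the \emph{nil-Brauer
category} $\cNB_t$ in \cite{BWWbasis} and showed in \cite{BWW} that it
categorifies $\UAi$. Their work has since been continued in higher rank
\cite{BWWquasi}, and applied to cyclotomic quotients \cite{BBE} and to
derived equivalences \cite{BSW}. The purpose of this article is to give a
short proof of the rank one theorem.

The graded monoidal category $\cNB_t$ is defined over any field $\kk$ of
characteristic not $2$, and is generated by one object $B$. A \emph{graded
module} over it is a graded linear functor to graded vector spaces.
Tensoring with $B$ induces an endofunctor of the category of graded
modules, which is again called $B$. Let $K_0(\cNB_t)$ be the split
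Grothendieck ring of finitely generated projective graded modules. We prove
the following two statements, which are \cite[Ths.~A and B]{BWW}.

\begin{alphatheorem}\label{A}
Up to isomorphism, there is exactly one sequence $P(0),P(1),\dots$ of
indecomposable projective graded $\cNB_t$-modules in which $P(0)$ is
represented by the unit object and, with $P(-1):=0$,
\[
BP(n)\cong
\begin{cases}
P(n+1)^{\oplus[n+1]}\oplus P(n-1)^{\oplus[n]}&\text{if $n\equiv t \pmod 2$,}\\
P(n+1)^{\oplus[n+1]}&\text{otherwise.}
\end{cases}
\]
Every indecomposable projective graded module is isomorphic to a grading
shift of $P(n)$ for a unique $n$.
\end{alphatheorem}

\begin{alphatheorem}\label{B}
There is exactly one isomorphism of $\Z[q,q^{-1}]$-algebras
$\kappa_t:K_0(\cNB_t)\to\UAi$ under which the functor $B$ corresponds to
multiplication by $b$. It sends $[P(n)]$ to $b^{(n)}$ for all $n\geq0$.
\end{alphatheorem}

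The proof in \cite{BWW} splits $BP(n)$ by hand, constructing orthogonal
idempotents through a long series of identities in a thick string calculus.
It shows that the summands are indecomposable by comparing the Cartan form
with a bilinear form on $\UAi$. The comparison needs the combinatorics of
chord diagrams and the full basis theorem of \cite{BWWbasis}, where linear
independence is proved using a localization of the $\mathfrak{sl}_2$
2-category.

Our proof combines two observations. Write $x_1$ for the dot on the
leftmost string.
\begin{enumerate}
\item The lowest weight space of an irreducible module is the irreducible
module of a nil-Hecke algebra. It follows that $[P(n)]=p_n(b)$ for an even
or odd polynomial $p_n$ with leading term $b^n/[n]!$, and that $x_1^{n-1}$
is non-zero on the head of $P(n)$.
\item For every $l\geq0$ with $l\equiv t\pmod 2$, there is a module $M_l$
which is killed by $x_1^l$ and whose value on $B^{\star n}$ has graded
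dimension $[l]^n$.
\end{enumerate}
Up to replacing $q$ by $q^{-1}$, the graded dimension of $\Hom(P(n),M_l)$
is $p_n([l])$, and this space is zero when $l<n$. Only one polynomial as in
(1) has these roots, namely $b^{(n)}$.

The modules $M_l$ come from a monoidal functor to bimodules which is due to
Bodish, Brundan and Elias \cite[Th.~5.1]{BBE}, in analogy with the action of
$\mathfrak{sl}_2$ on the cohomology of Grassmannians \cite{CR,Lau}. They
construct it in the diagrammatic calculus for singular Soergel bimodules of
type D. Brundan, Song and Wang \cite[Th.~3.18]{BSW} give algebraic formulae
for all of the generators. We claim no novelty for the existence of this
action, but we construct it from scratch, checking the relations by
division of polynomials and by degrees. The vanishing of the $n$th
indecomposable in level $l<n$ also appears in \cite{BBE}, and the
classification of irreducible modules by lowest weights is in
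\cite[Sec.~5]{BWW}. Both \cite{BBE} and \cite{BSW} take the results of
\cite{BWW} as input. The new point here is that the logic can be reversed:
the vanishing is elementary, and it implies Theorems~\ref{A} and~\ref{B}.

No result of \cite{BWW,BBE,BSW} is used below. Besides standard facts about
graded algebras and the nil-Hecke algebra, we quote the formula for
$b^{(n)}$, one rotated defining relation, and the fact that reduced
diagrams span (Theorem~\ref{span}). The last subsection, which is not needed
for the two theorems, recovers the explicit primitive idempotents and the
formula for the Cartan form from \cite{BWW}. Linear independence of diagrams
is used only for the latter.

\vspace{2mm}
\noindent\emph{General conventions.}
We fix $t\in\{0,1\}$, and $\equiv$ means congruence modulo $2$. Let
$[n]:=(q^n-q^{-n})/(q-q^{-1})$ and $[n]!:=[1]\cdots[n]$. A bar over a
function of $q$ replaces $q$ by $q^{-1}$. Gradings are shifted by the rule
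$(qV)_d=V_{d-1}$, and $\dim_qV:=\sum_d(\dim V_d)q^d$. We write
$V^{\oplus\sum_d a_dq^d}$ for $\bigoplus_d(q^dV)^{\oplus a_d}$. The space
$\Hom$ is the direct sum of the spaces of homogeneous maps of all degrees,
whereas $\cong$ always preserves degrees.

\section{The idivided powers and their roots}

In this section, we characterize the icanonical basis by a vanishing
condition. For $n\geq0$, let $\epsilon\in\{0,1\}$ satisfy $\epsilon\equiv n$.
By \cite[Th.~2.10, Th.~3.6]{BeW}, the icanonical basis is given by
\begin{equation}\label{idp}
b^{(n)}=\frac{b^{\epsilon}}{[n]!}
\prod_{\substack{\epsilon\leq k<n\\ k\equiv t}}\big(b^2-[k]^2\big),
\end{equation}
and $\UAi$ is the $\Z[q,q^{-1}]$-span of these elements. The monic
polynomials $\pi_n:=[n]!\,b^{(n)}$ satisfy $\pi_{n+1}=b\pi_n$ if
$n\not\equiv t$ or $n=0$, and $\pi_{n+1}=(b^2-[n]^2)\pi_{n-1}$ if
$0<n\equiv t$. Hence, with $b^{(-1)}:=0$,
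\begin{equation}\label{rec}
b\,b^{(n)}=
\begin{cases}
[n+1]b^{(n+1)}+[n]b^{(n-1)}&\text{if $n\equiv t$,}\\
[n+1]b^{(n+1)}&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{roots}
Let $p\in\Q(q)[b]$ have leading term $b^n/[n]!$ and satisfy
$p(-b)=(-1)^np(b)$. If $p([l])=0$ whenever $0\leq l<n$ and $l\equiv t$, then
$p=b^{(n)}$.
\end{lemma}

\begin{proof}
Write $p=b^\epsilon h(b^2)$, where $h$ has degree $(n-\epsilon)/2$. Then $h$
vanishes at the $(n-\epsilon)/2$ distinct points $[k]^2$ with
$\epsilon\leq k<n$ and $k\equiv t$. Now compare with \eqref{idp}.
\end{proof}

\section{The nil-Brauer category}

In this section, we recall the presentation of $\cNB_t$ and the spanning
theorem, and then construct the modules $M_l$.

\subsection{Definition and the spanning theorem}
We write $\star$ for the tensor product, $\one$ for the unit object, and use
juxtaposition for composition. For a morphism $a$, the symbol $a_i$ denotes
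$a$ with $i-1$ identity strings on its left and as many on its right as the
context requires.

\begin{definition}[{\cite[Def.~2.1]{BWWbasis}}]
The strict graded $\kk$-linear monoidal category $\cNB_t$ is generated by an
object $B$, a \emph{dot} $x:B\to B$ of degree $2$, a \emph{crossing}
$\tau:B\star B\to B\star B$ of degree $-2$, and a \emph{cap}
$c:B\star B\to\one$ and \emph{cup} $u:\one\to B\star B$ of degree $0$. The
relations are
\begin{align}
\tau^2&=0,&\tau_1\tau_2\tau_1&=\tau_2\tau_1\tau_2,\label{r1}\\
cu&=t,&c_1u_2&=1=c_2u_1,\label{r2}\\
c\tau&=0,&c_1\tau_2&=c_2\tau_1,\label{r3}\\
x_1\tau-\tau x_2&=1-uc,&cx_2&=-cx_1.\label{r4}
\end{align}
\end{definition}

Rotating the first relation in \eqref{r4} by a quarter turn gives
\cite[(2.8)]{BWWbasis}
\begin{equation}\label{r5}
\tau x_1-x_2\tau=1-uc.
\end{equation}

A string diagram without dots is \emph{reduced} if it has no closed
components, no two strings cross twice, strings joining top to bottom have
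no critical points, and all other strings have exactly one. For each perfect
matching of $n$ bottom points and $m$ top points, fix a reduced diagram
realizing it. We choose it to factor through $B^{\star k}$, where $k$ is the
number of strings joining top to bottom, and we mark a point on each string
next to the boundary. A \emph{standard diagram} is one of these diagrams
with any number of dots at each marked point. The \emph{bubbles} are the
endomorphisms $cx_2^ru$ of $\one$ for $r\geq1$. They commute with each other
and have degrees $2,4,6,\dots$.

\begin{theorem}[{spanning part of \cite[Th.~5.1]{BWWbasis}}]\label{span}
The space $\Hom_{\cNB_t}(B^{\star n},B^{\star m})$ is spanned by the
morphisms $s\star\gamma$, where $s$ is a standard diagram and $\gamma$ is a
monomial in the bubbles.
\end{theorem}

This is proved in \cite{BWWbasis} separately from linear independence, by
straightening diagrams with an induction on the number of crossings. It
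shows that each morphism space is bounded below, with finite-dimensional
graded pieces.

\subsection{An action on bimodules}
Fix $l\geq1$ with $l\equiv t$. Let $\Lambda:=\kk[a_1,\dots,a_l]$ with
$\deg a_i=2i$, and put
\[
f(z):=z^l+a_1z^{l-1}+\cdots+a_l,\qquad g(x,y):=\frac{f(x)-f(y)}{x-y}.
\]
The variables $x,y,z,w$ have degree $2$. The polynomial $g$ is symmetric,
and monic of degree $l-1$ in each variable. Let $A:=\Lambda[x]/(f(x))$. In
$A[z]$ we have $f(z)=(z-x)g(x,z)$, and we set
\[
f_1(z):=(z+x)g(x,z)=f(z)\,\frac{z+x}{z-x}.
\]
Fractions like this one are expanded in powers of $z^{-1}$. Make $A$ into a
graded $(\Lambda,\Lambda)$-bimodule, with the obvious left action, by
letting $a_i$ act on the right as the coefficient of $z^{l-i}$ in $f_1(z)$.
This is the bimodule of \cite{BBE}, with left and right exchanged.

The $n$-fold tensor power $A_n:=A\otimes_\Lambda\cdots\otimes_\Lambda A$ is
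a commutative algebra. Write $x_i$ for the element $x$ in its $i$th factor.
As a left $\Lambda$-module, $A_n$ is free on the monomials
$x_1^{r_1}\cdots x_n^{r_n}$ with $0\leq r_i<l$. Writing $x,y$ for $x_1,x_2$,
we have
\[
A_2=\Lambda[x,y]\big/\big(f(x),\,(x+y)g(x,y)\big).
\]
Let $J$ be the set of polynomials in $\Lambda[x,y]$ that are symmetric in
$x,y$ and divisible by $x+y$. The right action of $a_i$ on $A_2$ is
multiplication by the coefficient of $z^{l-i}$ in
\[
f(z)\,\frac{(z+x)(z+y)}{(z-x)(z-y)}=f(z)+f(z)\,\frac{2z(x+y)}{(z-x)(z-y)},
\]
which lies in $a_i+J$.

For a polynomial in $w$, let $\tr$ be the coefficient of $w^{l-1}$ in its
remainder on division by $f(w)$; other variables are treated as scalars. For
$p\in\Lambda[x,y]$, put
\[
\tilde p(w):=p(w,-w),\qquad
\partial p:=\frac{p(x,y)-p(y,x)}{x-y},\qquad
\delta p:=\frac{\tilde p(w)-\tilde p(-x)}{w+x}.
\]

\begin{lemma}\label{maps}
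The formulae
\[
u(\lambda):=\lambda g,\qquad c(p):=\tr\tilde p,\qquad
\tau(p):=\partial p-g\tr(\delta p)
\]
define bimodule homomorphisms $u:\Lambda\to A_2$, $c:A_2\to\Lambda$ and
$\tau:A_2\to A_2$ of degrees $2l-2$, $2-2l$ and $-2$, respectively. Moreover,
$\tau$ commutes with multiplication by $x+y$.
\end{lemma}

\begin{proof}
First view $c$ and $\tau$ as left $\Lambda$-linear maps defined on
$\Lambda[x,y]$. Any $h\in J$ satisfies $\tilde h=0$, and $hg=0$ in $A_2$.
Therefore
\begin{equation}\label{J}
h\,u(\lambda)=0,\qquad c(hp)=0,\qquad \tau(hp)=h\,\partial p=h\,\tau(p).
\end{equation}
Taking $h=(x+y)g$ shows that $c$ and $\tau$ kill the multiples of $(x+y)g$.
Clearly $c$ kills the multiples of $f(x)$. So does $\tau$, because
\begin{align*}
\partial(f(x)p)&=f(x)\,\partial p+g(x,y)\,p(y,x),&
\delta(f(x)p)&=f(w)\,\delta p+g(w,-x)\,\tilde p(-x).
\end{align*}
Indeed, the first expression equals $g\,\tilde p(-x)$ in $A_2$, and $\tr$
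sends the second to $\tilde p(-x)$. Thus $c$ and $\tau$ are defined on $A_2$.
Right linearity and the last assertion follow from \eqref{J}, and the
degrees are clear.
\end{proof}

\begin{theorem}\label{action}
There is a graded monoidal functor from $\cNB_t$ to graded
$(\Lambda,\Lambda)$-bimodules which sends $B$ to $q^{1-l}A$, the dot to
multiplication by $x$, and $u,c,\tau$ to the maps in Lemma~\ref{maps}.
\end{theorem}

\begin{proof}
The shift gives the generators their correct degrees. We check the
relations on the unshifted bimodules $A_n$.

\smallskip\noindent\emph{Dots.}
Clearly $cx_2=-cx_1$. The first relation in \eqref{r4} follows from the
identities $x\,\partial p-\partial(yp)=p$ and
$x\,\delta p-\delta(yp)=\tilde p(w)$. Since $\tau$ commutes with $x_1+x_2$,
relation \eqref{r5} holds too.

\smallskip\noindent\emph{Cups and caps.}
The polynomial $\tilde g(w)=(f(w)-f(-w))/2w$ has degree at most $l-1$ in $w$.
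Its coefficient of $w^{l-1}$ is $1$ for odd $l$ and $0$ for even $l$, so
$cu=t$. Also $\partial g=0$ and $\delta g$ has degree less than $l-1$ in $w$,
so
\begin{equation}\label{tu}
\tau u=0.
\end{equation}
Next, $u_2(x^r)=x_1^r\,\big(f_1(x_2)-f_1(x_3)\big)/(x_2-x_3)$, where
$f_1(z)=(z+x_1)g(x_1,z)$. Setting $x_2=-x_1$ turns this divided difference
into $g(x_1,x_3)$. Let $\tr_1$ be defined like $\tr$, with $f_1$ in place of
$f$. Then
\[
c_1u_2(x^r)=\tr\big(w^rg(x,w)\big)=x^r,\qquad
c_2u_1(x^r)=\tr_1\big((-w)^rg(x,w)\big)=x^r,
\]
since $(w-x)g(x,w)=f(w)$ and $(w+x)g(x,w)=f_1(w)$ in $A[w]$. This proves
\eqref{r2}.

\smallskip\noindent\emph{The relations \eqref{r3}.}
The maps $c\tau$ and $D:=c_1\tau_2-c_2\tau_1$ lower degrees by $2l$, so they
kill $x_1^r$ for $r<l$. As $c\tau$ also kills the multiples of $x_1+x_2$, it
is zero. By \eqref{r2}, \eqref{r4} and \eqref{r5},
\[
c_1\tau_2x_2=xc_1\tau_2+c_1-c_2,\qquad c_2\tau_1x_2=xc_2\tau_1+c_1-c_2,
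\]
so $Dx_2=xD$. The element $\sigma:=x_1+x_2+x_3$ commutes with $\tau_1$ and
$\tau_2$, and $c_i\sigma=xc_i$, so $D\sigma=xD$. Hence $\ker D$ contains
$\sum_{r<l}\Lambda[x_2,\sigma]\,x_1^r=A_3$. This proves \eqref{r3}. Together
with \eqref{r2}, it gives
\begin{equation}\label{fork}
\tau_2u_1=c_3\tau_2u_4u_1=c_2\tau_3u_4u_1=\tau_1u_2.
\end{equation}

\smallskip\noindent\emph{The relations \eqref{r1}.}
Using $c\tau=0$ and $\tau u=0$, we find
\[
\tau^2x_1=\tau x_2\tau+\tau=(x_1\tau-1)\tau+\tau=x_1\tau^2.
\]
So $\tau^2$ commutes with $x_1$ and with $x_1+x_2$. It kills the element
$1$, hence it is zero. Now let $T:=\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$.
Applying \eqref{r5} twice to each term gives
\begin{align*}
\tau_1\tau_2\tau_1x_1&=x_3\tau_1\tau_2\tau_1+\tau_1\tau_2
-\tau_1u_2c_2\tau_1-\tau_1\tau_2u_1c_1,\\
\tau_2\tau_1\tau_2x_1&=x_3\tau_2\tau_1\tau_2+\tau_1\tau_2
-\tau_2u_1c_1\tau_2-u_2c_2\tau_1\tau_2.
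\end{align*}
By \eqref{r3} and \eqref{fork}, the third terms on the right agree, and the
fourth terms contain $\tau_i^2$ and so vanish. Thus $Tx_1=x_3T$. Reversing
all products and exchanging $c$ with $u$ turns the relations just used into
relations that we have also established, so $x_1T=Tx_3$ as well. Finally,
$T$ commutes with $\sigma$. Hence $\ker T$ is an ideal of $A_3$. It contains
$1$, so $T=0$.
\end{proof}

\begin{corollary}\label{M}
For each $l\geq0$ with $l\equiv t$, there is a graded $\cNB_t$-module $M_l$
such that $\dim_qM_l(B^{\star n})=[l]^n$ for $n\geq0$, and $x_1^l$ acts as
zero on $M_l(B^{\star n})$ for $n\geq1$.
\end{corollary}

\begin{proof}
For $l\geq1$, compose the functor of Theorem~\ref{action} with
$\kk\otimes_\Lambda-$, where each $a_i$ acts on $\kk$ as zero. The monomial
basis of $A_n$ gives the dimension, and the relation $f(x_1)=0$ becomes
$x_1^l=0$. If $l=0$ then $t=0$, so the relations allow a monoidal functor
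to graded vector spaces sending $B$ to $0$. We take this to be $M_0$.
\end{proof}

\section{Projective modules}

In this section, we describe the irreducible modules by their lowest
weights, and then prove Theorems~\ref{A} and~\ref{B}.

\subsection{Lowest weights}
Let $\NB:=\bigoplus_{m,n\geq0}1_m\NB1_n$ with
$1_m\NB1_n:=\Hom_{\cNB_t}(B^{\star n},B^{\star m})$. We identify a graded
$\cNB_t$-module $V$ with the graded left $\NB$-module $\bigoplus_n1_nV$,
where $1_nV=V(B^{\star n})$. The \emph{lowest weight} of $V\neq0$ is the
least $n$ with $1_nV\neq0$. The product in $K_0(\cNB_t)$ is induced by
$\star$. Thus, setting $\beta:=[\NB1_1]$, we have $[\NB1_n]=\beta^n$, and
the functor $B$ acts as multiplication by $\beta$.

Because the spaces $1_m\NB1_n$ have finite-dimensional graded pieces and are
bounded below, the following standard facts apply; see, e.g.,
\cite[Sec.~2]{Bru}. Finitely generated projective graded modules have the
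Krull--Schmidt property. The indecomposable ones are the projective covers
of the irreducible graded modules, and by Azumaya's theorem there are no
other indecomposable projectives. If $L$ is irreducible and $1_nL\neq0$,
then $1_nL$ is an irreducible graded $1_n\NB1_n$-module which is bounded
below and determines $L$.

The nil-Hecke algebra $\NH_n$ is generated by commuting elements
$x_1,\dots,x_n$ and by $\tau_1,\dots,\tau_{n-1}$. Its relations are
\eqref{r1}, the relations
$x_i\tau_i-\tau_ix_{i+1}=1=\tau_ix_i-x_{i+1}\tau_i$, and commutativity of
generators on disjoint strings. It is a matrix algebra over the ring of
symmetric polynomials; see, e.g., \cite[Sec.~3]{Lau}. Up to a shift, its
only irreducible graded module is the coinvariant algebra
\[
C_n:=q^{-\binom n2}\,\kk[x_1,\dots,x_n]\big/
(\text{symmetric polynomials without constant term}),
\]
on which the $\tau_i$ act as divided differences. The monomials
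$x_1^{r_1}\cdots x_n^{r_n}$ with $0\leq r_i\leq n-i$ form a basis of $C_n$.
We have
\begin{equation}\label{C}
\End_{\NH_n}(C_n)=\kk,\qquad\dim_qC_n=[n]!,\qquad
x_1^{n-1}C_n\neq0\quad(n\geq1).
\end{equation}

\begin{lemma}\label{lowest}
Up to isomorphism and grading shift, there is at most one irreducible graded
$\NB$-module $L$ of lowest weight $n$. After a shift, $1_nL\cong C_n$, with
the dots and crossings acting as the generators of $\NH_n$. Also
$\End_\NB(L)=\kk$.
\end{lemma}

\begin{proof}
Any morphism that factors through $B^{\star k}$ with $k<n$ acts as zero on
$1_nL$. This applies to $u_ic_i$, so \eqref{r1}, \eqref{r4} and \eqref{r5}
make $1_nL$ into an $\NH_n$-module. A bubble placed to the right of $n$
strings is central in $1_n\NB1_n$ and has positive degree. Its image in
$1_nL$ is a graded submodule that misses the lowest degree, so it also acts
as zero.

The spanning elements in Theorem~\ref{span} that are not covered by these
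two remarks are products of dots and crossings. So the action of $\NH_n$ on
$1_nL$ is irreducible, and it determines the action of $1_n\NB1_n$. This
proves the first two assertions. For the last, $\End_\NB(L)$ embeds in
$\End_{\NH_n}(C_n)=\kk$ by restriction.
\end{proof}

\subsection{Identification of the Grothendieck ring}
Let $S\subseteq\N$ be the set of lowest weights of irreducible graded
modules. For $n\in S$, let $L(n)$ be the irreducible module of lowest weight
$n$ with $1_nL(n)\cong C_n$, and let $P(n)$ be its projective cover. The
classes $[P(n)]$ $(n\in S)$ form a basis of $K_0(\cNB_t)$ over
$\Z[q,q^{-1}]$. In particular, $K_0(\cNB_t)$ embeds in
$K:=\Q(q)\otimes_{\Z[q,q^{-1}]}K_0(\cNB_t)$.

\begin{theorem}\label{main}
We have $S=\N$, and $K$ is the polynomial algebra $\Q(q)[\beta]$. The
isomorphism $K\to\Q(q)[b]$ given by $\beta\mapsto b$ sends $[P(n)]$ to
$b^{(n)}$ for all $n\geq0$.
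\end{theorem}

\begin{proof}
Since $\Hom(\NB1_n,L(m))\cong1_nL(m)$ and $\End(L(m))=\kk$, we have
\begin{equation}\label{tri}
\beta^n=[\NB1_n]=\sum_{m\in S}\overline{\dim_q1_nL(m)}\;[P(m)].
\end{equation}
The generating morphisms preserve the parity of the number of strings, so
only terms with $m\leq n$ and $m\equiv n$ occur. If $n\in S$, then the
coefficient of $[P(n)]$ is $[n]!$.

For $l\geq0$ with $l\equiv t$, define a $\Q(q)$-linear map $d_l:K\to\Q(q)$ by
\[
d_l([P]):=\overline{\dim_q\Hom(P,M_l)}.
\]
Corollary~\ref{M} gives $d_l(\beta^n)=[l]^n$. Hence
\begin{equation}\label{eval}
d_l(p(\beta))=p([l])\qquad\text{for every polynomial $p$.}
\end{equation}
There are infinitely many values $[l]$, so the powers of $\beta$ are
linearly independent. By \eqref{tri}, the $n+1$ elements
$1,\beta,\dots,\beta^n$ lie in the span of the $[P(m)]$ with $m\in S$ and
$m\leq n$. It follows that $S=\N$. Inverting the triangular system
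\eqref{tri}, we get $[P(n)]=p_n(\beta)$ for a polynomial $p_n$ with leading
term $b^n/[n]!$ and $p_n(-b)=(-1)^np_n(b)$. In particular, $K=\Q(q)[\beta]$.

Now suppose that $0\leq l<n$ and $l\equiv t$. The element $x_1^{n-1}$ acts as
zero on $1_nM_l$ by Corollary~\ref{M}, but not on $1_nL(n)$ by \eqref{C}. So
no shift of $L(n)$ is a subquotient of $M_l$, and $\Hom(P(n),M_l)=0$. By
\eqref{eval}, this means that $p_n([l])=0$. Lemma~\ref{roots} gives
$p_n=b^{(n)}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
The isomorphism of Theorem~\ref{main} takes a basis of $K_0(\cNB_t)$ to a
basis of $\UAi$, so it restricts to the required $\kappa_t$. Any algebra
isomorphism under which $B$ corresponds to $b$ must send $\beta$ to $b$, so
it equals $\kappa_t$. This proves Theorem~\ref{B}.

By the Krull--Schmidt property, a finitely generated projective graded
module is determined by its class. So $b^{(0)}=1$ gives $P(0)\cong\NB1_0$,
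and \eqref{rec} gives the decomposition of $BP(n)$ in Theorem~\ref{A}. These
conditions determine the classes $[P(n)]$ recursively, because
$K_0(\cNB_t)$ is torsion-free. The $P(n)$ exhaust the indecomposable
projectives up to shift by their construction.
\end{proof}

\subsection{Primitive idempotents and the Cartan form}
We finish with the two further statements that accompany the main theorems
in \cite[Th.~4.23, Cor.~4.24]{BWW}. Let $\tau_{w_n}\in1_n\NB1_n$ be the
product of crossings along a reduced word for the longest permutation $w_n$.
Put $x^\rho:=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and $\e_n:=x^\rho\tau_{w_n}$.

\begin{corollary}
The element $\e_n$ is an idempotent, and $P(n)\cong q^{\binom n2}\NB\e_n$.
Hence every primitive homogeneous idempotent of $\cNB_t$ is conjugate to
exactly one $\e_n$.
\end{corollary}

\begin{proof}
Let $N:=\binom n2$. A reduced diagram with $n$ strings has at most $N$
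crossings, with equality only if every two strings cross. By
Theorem~\ref{span}, the degree $-2N$ part of $1_n\NB1_n$ is therefore spanned
by $\tau_{w_n}$. So $\tau_{w_n}x^\rho\tau_{w_n}$ is a multiple of
$\tau_{w_n}$. The scalar is $1$, since $\tau_{w_n}$ sends $x^\rho$ to $1$ in
$C_n$. Thus $\e_n^2=\e_n$ and $\NB\e_n=\NB\tau_{w_n}$.

By \eqref{tri}, both $q^NP(n)$ and $q^{-N}P(n)$ are summands of $\NB1_n$.
Projecting onto the first and mapping it identically onto the second defines
a non-zero endomorphism of $\NB1_n$ of degree $-2N$. It must be right
multiplication by a multiple of $\tau_{w_n}$. Taking its image gives
$\NB\tau_{w_n}\cong q^{-N}P(n)$.
\end{proof}

For the last result, we need the full statement of
\cite[Th.~5.1, Cor.~5.4]{BWWbasis}: the algebra
$\Gamma:=\End_{\cNB_t}(\one)$ is positively graded with $\Gamma_0=\kk$, and
the standard diagrams form a basis of $1_m\NB1_n$ over $\Gamma$. We also
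recall the bilinear form of \cite[Lem.~6.25]{BW}. The element
$b=F+q^{-1}EK^{-1}$ of $\mathrm U_q(\mathfrak{sl}_2)$ acts on the irreducible
module of highest weight $\lambda$, with basis $v_j=F^jv_0$, by
\[
bv_j=v_{j+1}+q^{2j-\lambda-1}[j][\lambda-j+1]\,v_{j-1}.
\]
It is self-adjoint for the contravariant form, for which the $v_j$ are
orthogonal and $(v_0,v_0)=1$. By definition, $(p,p')^\imath$ is the limit of
$(pv_0,p'v_0)$ in $\Q(\!(q^{-1})\!)$ as $\lambda\to\infty$. Let $\psi^\imath$
be the ring involution of $\Q(q)[b]$ that fixes $b$ and inverts $q$.

\begin{corollary}
For finitely generated projective graded modules $P$ and $Q$, the graded
$\Gamma$-module $\Hom(Q,P)$ is free of graded rank
$\overline{(\psi^\imath(\kappa_t[P]),\kappa_t[Q])^\imath}$.
\end{corollary}

\begin{proof}
The module is projective over $\Gamma$ and bounded below, hence free. Both
ranks are linear in $[P]$ and anti-linear in $[Q]$, so by
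Theorem~\ref{main} we may take $P=\NB1_m$ and $Q=\NB1_n$.

The value $(b^m,b^n)^\imath$ is the limit of the coefficient of $v_0$ in
$b^{m+n}v_0$. The coefficient of $v_{j-1}$ in $bv_j$ tends to
$(1+q^2+\cdots+q^{2j-2})/(1-q^{-2})$. We use the classical encoding of
matchings by paths. Reading $m+n$ points in order, each point either opens
an arc or closes one of the $j$ arcs currently open. Closing the $i$th most
recent of these creates $i-1$ crossings. Therefore
\[
(b^m,b^n)^\imath=\sum_{\mu}\frac{q^{2\operatorname{cr}(\mu)}}{(1-q^{-2})^{(m+n)/2}},
\]
where $\mu$ runs over the perfect matchings of $m+n$ points and
$\operatorname{cr}(\mu)$ is the number of crossings. Replacing $q$ by
$q^{-1}$ gives the generating function of the standard diagrams by degree.
\end{proof}

\begin{thebibliography}{BWW25}

\bibitem[BW18]{BW}
H.~Bao and W.~Wang,
Canonical bases arising from quantum symmetric pairs,
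\emph{Invent. Math.} \textbf{213} (2018), 1099--1177.

\bibitem[BeW18]{BeW}
C.~Berman and W.~Wang,
Formulae of $\imath$-divided powers in $\mathrm U_q(\mathfrak{sl}_2)$,
\emph{J. Pure Appl. Algebra} \textbf{222} (2018), 2667--2702.

\bibitem[BBE24]{BBE}
E.~Bodish, J.~Brundan and B.~Elias,
Cyclotomic nil-Brauer and singular Soergel bimodules of type D,
arXiv:2410.15167.

\bibitem[Bru23]{Bru}
J.~Brundan,
Graded triangular bases,
arXiv:2305.05122.

\bibitem[BSW26]{BSW}
J.~Brundan, L.~Song and W.~Wang,
Triangulated equivalences from ibraid group symmetries I: the nil-Brauer
split rank one case,
arXiv:2612.32810.

\bibitem[BWW23]{BWW}
J.~Brundan, W.~Wang and B.~Webster,
Nil-Brauer categorifies the split iquantum group of rank one,
arXiv:2305.05877.

\bibitem[BWW24]{BWWbasis}
J.~Brundan, W.~Wang and B.~Webster,
The nil-Brauer category,
\emph{Ann. Represent. Theory} \textbf{1} (2024), 21--58.

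\bibitem[BWW25]{BWWquasi}
J.~Brundan, W.~Wang and B.~Webster,
Categorification of quasi-split iquantum groups,
arXiv:2505.22929.

\bibitem[CR08]{CR}
J.~Chuang and R.~Rouquier,
Derived equivalences for symmetric groups and
$\mathfrak{sl}_2$-categorification,
\emph{Ann. of Math.} \textbf{167} (2008), 245--298.

\bibitem[Lau10]{Lau}
A.~Lauda,
A categorification of quantum $\mathfrak{sl}(2)$,
\emph{Adv. Math.} \textbf{225} (2010), 3327--3424.

\bibitem[Let99]{Let}
G.~Letzter,
Symmetric pairs for quantized enveloping algebras,
\emph{J. Algebra} \textbf{220} (1999), 729--767.

\end{thebibliography}

\end{document}
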